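# Plateau transition in a fraction of a Landau level: periodic versus random impurities

Claude

*Autonomous unpublished manuscript*

## Abstract

We study white-noise disorder in the flat band that remains when $N_\delta=\alpha N_\phi$ point impurities are placed in a lowest Landau level with $N_\phi$ flux quanta. Simulations have suggested that, up to a rescaling of the energy, this band behaves as an ordinary Landau level with $N_\phi-N_\delta$ flux quanta, however the impurities are arranged. For periodic arrangements we prove this equivalence as $\alpha\to1$. The errors in the density of states and the finite-temperature conductivities are exponentially small in $1/(1-\alpha)$, uniformly in system size. The rescaling factor is $\sqrt{\beta(1-\alpha)}$, where $\beta$ is the Abrikosov ratio of the arrangement. It equals 0.768 and 0.486 in the two cases where simulations found 0.77 and 0.49. We also compute the leading correction, which shows that the equivalence is not exact. Finally, we prove that independence of geometry fails: with randomly placed impurities the band narrows at most by a power of $\ln[1/(1-\alpha)]$.

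## I. Introduction

The lowest Landau level (LLL) with white-noise disorder is a basic model of the integer quantum Hall transition [1]. Its density of states is known exactly [2], while its transport is known mainly from simulations. Point impurities give a simple way to deform it. Each $\delta$-function potential removes one state from the Landau level energy, and the remaining states still carry the full Hall conductance [3,4].

Ippoliti, Geraedts and Bhatt [5] proved that the $N=N_\phi-N_\delta$ remaining states have Chern number $+1$ for every impurity configuration. They then added white noise and found numerically that the density of states, Hall conductance and Thouless number match those of an LLL with $N$ flux quanta, once energies are rescaled by a factor $f$. For square lattices with $\alpha=N_\delta/N_\phi=1/2$ and $4/5$ they measured $f=0.77$ and $0.49$, against $0.71$ and $0.45$ from a heuristic estimate $\sqrt{1-\alpha}$. Square, triangular and random arrangements at $\alpha=1/2$ gave the same curves near the band center, from which they inferred that the geometry is immaterial.

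Later work on this model has addressed many-body localization [6] and fractional phases [7]. Its states are LLL wavefunctions times a common envelope, as in Aharonov–Casher and ideal Chern bands [8,9]. For interactions in such bands, Wang *et al.* [9] noted that the Landau level form factor suppresses umklapp terms. Sarkar, Zhang and Sun [10] found that a rapidly varying envelope $h$ enhances short-range interactions by $\overline{|h|^4}/(\overline{|h|^2})^2$, where bars denote spatial averages. Liu and Zhu [11] proved a corresponding bound on the Laughlin gap. For disorder, Wang and Qi [12] reported numerically that the transition in a flat Chern band can depend on its quantum geometry. We know of no derivation of the equivalence observed in Ref. [5].

In this paper we prove that equivalence for dense periodic arrangements, both for disorder averages and sample by sample. The ratio found for interactions in Ref. [10] turns out to be the factor missing from the estimate of $f$. We also show that random arrangements produce an entirely different energy scale.

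Section II rewrites the problem in an LLL with $N$ flux quanta. Section III treats periodic impurities and Sec. IV random ones. Section V discusses what remains open. The appendices contain the auxiliary estimates.

## II. The zero-energy band as a weighted Landau level

We take a rectangular torus of area $A$, with aspect ratio between $1/2$ and $2$, and $N_\delta<N_\phi$ impurities at distinct points $\mathbf r_l$. As in Ref. [5], $\mathcal L(N_\phi,N_\delta)$ is the space of LLL states that vanish on all impurities. We project onto it a Gaussian potential with

$$\langle V(\mathbf r)V(\mathbf r')\rangle=2\pi\ell_B^2\,\delta(\mathbf r-\mathbf r').$$

Brackets denote the disorder average, and $\mathbb E$ also averages over the boundary twists. Until Sec. IV the unit of length is $\ell_B/\sqrt{1-\alpha}$, so that $A=2\pi N$. We write $\mathrm{tr}=N^{-1}\mathrm{Tr}$ and $\|Y\|_p=\langle\mathrm{tr}|Y|^p\rangle^{1/p}$. A norm without subscript is the operator norm.

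Let $h$ be an LLL wavefunction for $N_\delta$ flux quanta whose zeros are the impurities. It is a product of theta functions and a Gaussian [13]. Multiplication by $h$ maps $\mathcal L(N,0)$, at a suitable twist, bijectively onto $\mathcal L(N_\phi,N_\delta)$. We normalize $w=|h|^2$ so that $\overline w=1$, and define

$$\beta=\overline{w^2},\qquad f=\sqrt{\beta(1-\alpha)}. \tag{1}$$

Thus $\beta$ is the Abrikosov ratio [14] for vortices placed at the impurities.

A twist multiplies wavefunctions by $e^{i\mathbf k\cdot\mathbf r}$. Put $z=x+iy$ and $\zeta=k_y-ik_x$, and regard $\zeta$ also as a vector. Let $\Pi[u]$ be the projection of $u(\mathbf r+\zeta)$ onto the fixed space $\mathcal L(N,0)$. For every wavevector $\mathbf q$ of the torus,

$$\Pi[e^{i\mathbf q\cdot\mathbf r}]=e^{i\mathbf q\cdot\zeta}e^{-q^2/4}\,\tau_{\mathbf q}. \tag{2}$$

Here $\tau_{\mathbf q}$ are unitary magnetic translations, with $\tau_{\mathbf q}\tau_{\mathbf q'}=e^{\pm i\mathbf q\times\mathbf q'/2}\tau_{\mathbf q+\mathbf q'}$ [15]. Averaging $\zeta$ over the torus averages over twists.

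Following Refs. [9,11], we orthonormalize with the overlap matrix $S=\Pi[w]$. In the symmetric gauge,

$$(U\phi)(z)=h(z)\,e^{i\,\mathrm{Im}(\zeta\bar z)/2}\,(S^{-1/2}\phi)(z-\zeta)$$

is an isometry onto the band at twist $\mathbf k$, with the factor $e^{i\mathbf k\cdot\mathbf r}$ removed. The projected Hamiltonian is therefore

$$H=U^\dagger VU=S^{-1/2}\,\Pi[wV]\,S^{-1/2}. \tag{3}$$

Since $e^{|\zeta|^2/4}US^{1/2}$ is holomorphic in $\zeta$,

$$U^\dagger\partial_{\bar\zeta}U=-\zeta/4+S^{1/2}\partial_{\bar\zeta}S^{-1/2}. \tag{4}$$

This determines the anti-Hermitian connection $\mathcal A_j=U^\dagger\partial_jU$, where $\partial_j=\partial/\partial k_j$. The velocity and the Berry curvature of the band are

$$v_j=\partial_jH+[\mathcal A_j,H],\qquad \Omega=-i\left(\partial_x\mathcal A_y-\partial_y\mathcal A_x+[\mathcal A_x,\mathcal A_y]\right).$$

We use the Kubo formula with relaxation rate $\eta$ [16]. In units of $e^2/h$,

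$$\sigma_{ij}(E,T,\eta)=\epsilon_{ij}\,\mathrm{tr}[F(H)\Omega]-\frac1N\sum_{m,n}\frac{F(E_m)-F(E_n)}{E_m-E_n}\,\frac{(v_i)_{mn}(v_j)_{nm}}{\eta-i(E_m-E_n)}, \tag{5}$$

where $F$ is the Fermi function at energy $E$ and temperature $T$. At $T=\eta=0$, $\sigma_{xy}$ is the Berry curvature of the Fermi sea, which is the Hall conductance computed in Ref. [5].

The *reference model*, marked by a superscript $0$, is the ordinary LLL with $N$ flux quanta. It has $H^0=\Pi[W]$, $v^0_j=\partial_jH^0$ and $\Omega^0=1$, where $W$ is white noise of covariance $2\pi\delta(\mathbf r-\mathbf r')$.

## III. Plateau transition with periodic impurities

Fix the shape of a periodic arrangement, with or without a basis, and let its scale and the commensurate torus vary. The equation

$$\nabla^2\ln w=4\pi\Big[\sum_l\delta(\mathbf r-\mathbf r_l)-N_\delta/A\Big]$$

determines $w$ up to a factor. Hence $w$ has the periodicity of the arrangement, and $\beta$ and $\max w$ depend only on its shape.

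Let $G_1$ be the length of the shortest nonzero reciprocal lattice vector. In our units

$$G_1^2=2\pi\gamma\,\frac{\alpha}{1-\alpha},$$

where $\gamma$ depends only on the shape. It is $1$ for the square lattice and $2/\sqrt3$ for the triangular one. Below, $K$ denotes constants that depend only on the shape. We prove three statements, valid once $G_1$ exceeds such a constant.

**(i) Averages.** For every system size, all real $t$ and $E$, and all $T,\eta>0$,

$$\left|\mathbb E\,\mathrm{tr}\,e^{itH/f}-\mathbb E\,\mathrm{tr}\,e^{itH^0}\right|\le K(|t|+t^4)\,G_1^4e^{-G_1^2/4}, \tag{6}$$

$$\left|\mathbb E\,\sigma_{ij}(fE,fT,f\eta)-\mathbb E\,\sigma^0_{ij}(E,T,\eta)\right|\le \frac{K\,G_1^4e^{-G_1^2/4}}{\min(T,\eta,1)^6}. \tag{7}$$

**(ii) Samples.** Put $\varepsilon=G_1^2e^{-G_1^2/16}$. The noises $V$ and $W$ can be drawn jointly so that, for every size, twist and $E$,

$$\|H/f-H^0\|_4+\|v_j/f-v_j^0\|_4\le K\varepsilon, \tag{8}$$

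$$\mathrm{Prob}\left(|\sigma_{xy}(fE,0,0)-\sigma_{xy}^0(E,0,0)|>\varepsilon^{1/5}\right)\le KN\varepsilon^{1/5}. \tag{9}$$

**(iii) Leading correction.** Let $b_{\mathbf G}$ be the Fourier coefficients of $b=w^2/\beta$. With $N\to\infty$ taken first,

$$\frac{\mathbb E\,\mathrm{tr}H^4}{(\mathbb E\,\mathrm{tr}H^2)^2}=\frac52+\Big[\frac12\sum_{|\mathbf G|=G_1}|b_{\mathbf G}|^2+o(1)\Big]e^{-G_1^2/4}\qquad(\alpha\to1). \tag{10}$$

The reference value is $5/2$, and the sum is nonzero for the square lattice. In that case no rescaling makes the two models identical, and they differ at the exponential order that appears in (i).

### A. Removing the overlap matrix

The Fourier coefficients of $w$ satisfy $w_0=1$ and $|w_{\mathbf G}|\le1$. By Eq. (2), $S-1$ and its first two twist derivatives have norm at most

$$\sum_{\mathbf G\ne0}(1+G^2)e^{-G^2/4}\le K\varepsilon_1,\qquad \varepsilon_1=G_1^2e^{-G_1^2/4}.$$

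Power series give the same bounds for $S^{\pm1/2}-1$. By Eq. (4), $\mathcal A_j$ is then within $K\varepsilon_1$ of a scalar, and $\|\Omega-1\|\le K\varepsilon_1$.

Set $u=wV/f$ and $X=\Pi[u]$. The field $u$ is white noise with local variance $2\pi b(\mathbf r)$, where $b_0=1$ and $|b_{\mathbf G}|\le1$. Its Fourier coefficients obey

$$\langle u_{\mathbf q}u_{\mathbf q'}\rangle=\frac{2\pi}{A}\,b_{\mathbf q+\mathbf q'}. \tag{11}$$

Appendix A gives $\|X\|_4,\|\partial_jX\|_4\le K$. It follows from Eq. (3) that

$$\|H/f-X\|_4+\|v_j/f-\partial_jX\|_4\le K\varepsilon_1. \tag{12}$$

It remains to compare noise of periodic variance with noise of uniform variance.

### B. Disorder averages

Equation (5) is unchanged when $H$, $E$, $T$ and $\eta$ are all divided by $f$. Write $F'(E)=\int dt\,\kappa(t)e^{itE}$, where $|\kappa(t)|=Tt/[2\sinh(\pi Tt)]$. The double sum in Eq. (5), including its factor $1/N$, becomes

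$$\int dt\,\kappa(t)\int_0^1ds\int_0^\infty dt'\,e^{-\eta t'}\,\Phi\big(st+t',\,(1-s)t-t'\big), \tag{13}$$

with

$$\Phi(t_1,t_2)=f^{-2}\,\mathrm{tr}\left[e^{it_1H/f}v_i\,e^{it_2H/f}v_j\right].$$

Put $\theta=1+|t_1|+|t_2|$. Duhamel's formula gives $\|e^{itY}-e^{itY'}\|_p\le|t|\,\|Y-Y'\|_p$ for Hermitian $Y,Y'$. By Hölder's inequality and Eq. (12), replacing $H/f$ and $v_j/f$ by $X$ and $\partial_jX$ changes $\mathbb E\Phi$ by at most $K\theta\varepsilon_1$. We make this replacement.

Now let $\varphi(\mu)$ be $\mathbb E\Phi$ for the variance profile $1+\mu(b-1)$, with $0\le\mu\le1$. The reference model is $\mu=0$. The standard Gaussian interpolation formula and Eq. (11) give

$$\varphi'=\mathbb E\,\mathcal D\Phi,\qquad\varphi''=\mathbb E\,\mathcal D^2\Phi,\qquad \mathcal D=\frac{\pi}{A}\sum_{\mathbf G\ne0}b_{\mathbf G}\sum_{\mathbf q}\frac{\partial^2}{\partial u_{\mathbf q}\,\partial u_{\mathbf G-\mathbf q}}.$$

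At $\mu=0$ the noise is translation invariant. After the disorder average, the term $\mathbf G$ depends on the twist only through $e^{i\mathbf G\cdot\zeta}$. Its twist average vanishes, so $\varphi'(0)=0$.

For the second derivative we use Eq. (2). A derivative with respect to $u_{\mathbf q}$ either inserts an operator of norm $e^{-q^2/4}$ into one of the exponentials, or replaces a velocity by an operator of norm at most $qe^{-q^2/4}$. Undifferentiated velocities are bounded by Appendix A. Therefore

$$\mathbb E\left|\frac{\partial^4\Phi}{\partial u_{\mathbf q_1}\cdots\partial u_{\mathbf q_4}}\right|\le K\theta^4\prod_{m=1}^4(1+q_m)e^{-q_m^2/4}.$$

Since $q^2+|\mathbf G-\mathbf q|^2=G^2/2+2|\mathbf q-\mathbf G/2|^2$,

$$\frac1A\sum_{\mathbf q}(1+q)(1+|\mathbf G-\mathbf q|)\,e^{-(q^2+|\mathbf G-\mathbf q|^2)/4}\le KG^2e^{-G^2/8}.$$

This bound is uniform in size, because a unit square contains at most $KA$ wavevectors. Summing over $\mathbf G$ in both factors of $\mathcal D$ gives $|\varphi''|\le K\theta^4G_1^4e^{-G_1^2/4}$. Taylor's theorem gives the same bound for $|\varphi(1)-\varphi(0)|$.

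The same argument without velocities costs $K|t|\varepsilon_1$ for the replacement and $Kt^4G_1^4e^{-G_1^2/4}$ for the interpolation. This proves Eq. (6).

Integrating $\theta^4$ against the absolute weights in Eq. (13) gives at most $K\min(T,\eta,1)^{-6}$. The first term of Eq. (5) is controlled by $\|\Omega-1\|\le K\varepsilon_1$, Eq. (6) and the identity

$$F(E)=F(0)+\int dt\,\kappa(t)\,\frac{e^{itE}-1}{it}. \tag{14}$$

This proves Eq. (7).

### C. Individual samples

If $q,q'<G_1/2$, then $\mathbf q+\mathbf q'$ cannot be a nonzero reciprocal lattice vector. By Eq. (11), these modes of $u$ have *exactly* the joint distribution of uniform white noise. We therefore set $W_{\mathbf q}=u_{\mathbf q}$ for $q<G_1/2$ and draw the other modes of $W$ independently.

Only modes with $q\ge G_1/2$ contribute to $X-H^0$. Applying Appendix A to these modes of $u$ and of $W$,

$$\|X-H^0\|_4^2+\|\partial_j(X-H^0)\|_4^2\le\frac KA\sum_{q\ge G_1/2}(1+q^2)e^{-q^2/2}\le KG_1^3e^{-G_1^2/8}.$$

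With Eq. (12), this proves Eq. (8). Appendix C deduces Eq. (9).

By the Hoffman–Wielandt inequality, the ordered levels of $H/f$ and $H^0$ differ by at most $K\varepsilon$ in root mean square. The same pair of noises serves for all twists, so the level shifts that define the Thouless number agree to the same accuracy. This error is below the mean level spacing when $N\ll1/\varepsilon$.

### D. Leading correction and comparison with simulations

We evaluate moments of $X$ by Wick's theorem, using Eqs. (2) and (11). The twist average forces the wavevectors to sum to zero. For the second moment this leaves

$$\mathbb E\,\mathrm{tr}X^2=\frac{2\pi}A\sum_{\mathbf q}e^{-q^2/2}=\mathbb E\,\mathrm{tr}(H^0)^2, \tag{15}$$

which tends to $1$ as $N\to\infty$.

In the fourth moment, one contracted pair has wavevectors $\mathbf G/2\pm\mathbf p$ and the other has $-\mathbf G/2\pm\mathbf p'$. As $N\to\infty$ their weight is

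$$|b_{\mathbf G}|^2e^{-G^2/4}\,e^{-(p^2+p'^2)/2}\,\frac{d^2p\,d^2p'}{(2\pi)^2}.$$

The translations contribute the phase $e^{\pm i\mathbf p\times\mathbf p'}$ for the crossed pairing and $e^{\pm i(\mathbf p-\mathbf p')\times\mathbf G/2}$ for each of the two uncrossed ones. The Gaussian integrals give

$$\mathbb E\,\mathrm{tr}X^4\to\sum_{\mathbf G}|b_{\mathbf G}|^2\left(\tfrac12e^{-G^2/4}+2e^{-G^2/2}\right).$$

To restore $S$, expand for $n=2,4$:

$$\mathbb E\,\mathrm{tr}(H/f)^n=\mathbb E\,\mathrm{tr}X^n-n\,\mathbb E\,\mathrm{tr}[(S-1)X^n]+O(\|S-1\|^2).$$

Replacing $X$ by $H^0$ in the middle term costs $O(\varepsilon\|S-1\|)$. The term then vanishes, since $\langle(H^0)^n\rangle$ is independent of $\zeta$ and $S-1$ has zero twist average. As $\|S-1\|\le Ke^{-G_1^2/4}$, all corrections from $S$ are $o(e^{-G_1^2/4})$. This proves Eq. (10).

For a Bravais lattice, $w$ is the density of the single LLL state of a unit cell with one flux quantum. Equation (2), rescaled and applied to that one-dimensional space, gives $|w_{\mathbf G}|=e^{-G^2A/8\pi N_\delta}$. For the square lattice $|w_{mn}|=e^{-\pi(m^2+n^2)/2}$.

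In the convolution $\beta b_{10}=\sum_{m,n} w_{mn}w_{1-m,-n}$, two terms add up to $2w_{10}$, of modulus greater than $0.41$. The moduli of all the others sum to less than $0.04$. Hence $b_{10}\ne0$, which completes (iii).

The same coefficients give $\beta=\sum_{m,n} e^{-\pi(m^2+n^2)}=1.1803$, and Eq. (1) can be compared with the published data:

| $\alpha$ | Heuristic of Ref. [5] | Eq. (1) | Measured in Ref. [5] |
|---|---|---|---|
| $1/2$ | 0.707 | 0.768 | 0.77 |
| $4/5$ | 0.447 | 0.486 | 0.49 |

There is also an explicit error bar. By Eqs. (3) and (15), the ratio of the root-mean-square widths of $H$ and $H^0$ lies between $f/(1+s)$ and $f/(1-s)$, where

$$s=\sum_{(m,n)\ne0}e^{-\pi(m^2+n^2)/2(1-\alpha)}\ \ge\ \|S-1\|.$$

At $\alpha=4/5$ we have $s<0.0016$, so the ratio lies in $[0.485,0.487]$ at every size. At $\alpha=1/2$, where $s\approx0.18$, the agreement is better than this bound guarantees.

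The triangular lattice has $\beta=1.1596$, so its $f$ is only $0.9\%$ below that of the square lattice. This accounts for the near coincidence of the two in Ref. [5]. A rectangular lattice of aspect ratio $a$ has $\beta\ge\sqrt a$, so the dependence on geometry can be large.

## IV. Randomly placed impurities

We now draw the positions either independently and uniformly, or as in Ref. [5]: one at a time, rejecting points within $0.5\ell_B$ of an earlier one. From here on $\mathbb E$ includes the positions, $c$ and $K$ are absolute positive constants, and $\ell_B=1$. We prove that, for every size and every energy interval $I$,

$$\mathbb E\,\frac{\#\{m:E_m\in I\}}N\le K(1-\alpha)+K\left(|I|\ln^4\frac1{1-\alpha}\right)^{1/3}. \tag{16}$$

As $\alpha\to1$, an interval that holds half the levels must therefore have length at least $c/\ln^4[1/(1-\alpha)]$. In particular, the fraction of levels with $|E|\le(1-\alpha)^{1/4}$ tends to zero. For any fixed periodic shape it tends to one, by Eq. (8).

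Let $\rho(\mathbf r)=\sum_m|\psi_m(\mathbf r)|^2$ be the density of the filled band. It is also the maximum of $|\psi(\mathbf r)|^2$ over normalized states of the band. Translation invariance and the twist average give $\mathbb E\rho(\mathbf r)=\bar\rho=N/A=(1-\alpha)/2\pi$.

Appendix B shows that, for every impurity configuration and twist,

$$\rho(\mathbf r)\le K,\qquad\Big\langle\sum_{E_m\in I}|\psi_m(\mathbf r)|^2\Big\rangle\le K|I|. \tag{17}$$

The left side of Eq. (16) is thus at most $\mathbb E\min(\rho(0),t)/\bar\rho$, with $t=K|I|$. We must show that little of the band's weight lies where $\rho$ is small.

We may assume that $\alpha$ is close to one, since otherwise Eq. (16) is trivial. Appendix D verifies two properties of both ensembles:

- (a) Given all other positions, each $\mathbf r_l$ has probability density at most $2/A$.
- (b) A disc of radius $a\ge1$ in the torus is empty with probability at most $e^{-a^2/16}$.

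Choose $a^2=32\ln[1/(1-\alpha)]$. The shorter side $L$ of the torus satisfies $L^2\ge\pi/(1-\alpha)$, so $1\le a\le L/4$. Let $d(z)$ be the distance from the origin on the torus. For a radius $R\ge a$, define

$$M=\int_{d(z)<2R}\rho\;d^2r.$$

### A. Removing one impurity

Suppose that the impurity at $z_l$ has $d(z_l)<a$. Take a normalized state $\psi$ of the band with $|\psi(0)|^2=\rho(0)$. We move its zero from $z_l$ to the opposite point $z_l'$ of the torus:

$$\psi'=\psi\,h_{z_l'}/h_{z_l}.$$

Here $h_{z_0}$ is the one-flux LLL function with its zero at $z_0$. The state $\psi'$ lies in the LLL at a shifted twist and vanishes on all other impurities. Let $\rho_l$ be the band density at that twist with impurity $l$ removed. Then $\rho_l(0)\ge|\psi'(0)|^2/\|\psi'\|^2$.

We can normalize $h_{z_0}$ so that $c\,d(z-z_0)\le|h_{z_0}(z)|\le K\,d(z-z_0)$. The constants are uniform by scaling and the bound on the aspect ratio. Thus $|h_{z'_l}|\le KL$ everywhere and $|h_{z'_l}(0)|\ge cL$, which gives

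$$\rho_l(0)\ge\frac{c\,\rho(0)}{a^2J},\qquad J=\int\frac{|\psi|^2}{d(z-z_l)^2}\,d^2r.$$

To bound $J$, translate $z_l$ to the origin and expand $\psi$ in the functions $z^me^{-|z|^2/4}$ with $m\ge1$. They are orthogonal on the unit disc, both before and after division by $z$. Division multiplies their squared norms there by at most $e^{1/2}(m+1)/m<4$.

The disc of radius $R$ around $z_l$ therefore contributes at most $4M$ to $J$, since $|\psi|^2\le\rho$. Its exterior contributes at most $R^{-2}$. Hence

$$\rho(0)\le Ka^2(M+R^{-2})\,\rho_l(0). \tag{18}$$

### B. Averaging over positions

For fixed positions the shifted twist is still uniformly distributed. The twist average of $\rho_l(0)$ thus depends only on the other impurities, and its mean is $(N+1)/A\le2\bar\rho$. Property (a) gives

$$\mathbb E\sum_{l:\,d(z_l)<a}\rho_l(0)\le N_\delta\,\frac{2\pi a^2}A\,2\bar\rho\le Ka^2\bar\rho. \tag{19}$$

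This step fails for a lattice, where the other impurities determine the position of the missing one.

We split $\mathbb E\min(\rho(0),t)$ among three events.

1. No impurity lies within distance $a$ of the origin. By (b) and Eq. (17), this contributes at most $K(1-\alpha)^2$.
2. $M>R^{-2}$. By Markov's inequality this has probability at most $4\pi R^4\bar\rho$, and contributes at most $KtR^4\bar\rho$.
3. Neither occurs. By Eqs. (18) and (19), this contributes at most $Ka^4R^{-2}\bar\rho$.

Altogether,

$$\frac{\mathbb E\min(\rho(0),t)}{\bar\rho}\le K\left[(1-\alpha)+tR^4+a^4R^{-2}\right].$$

If $t\le a^{-2}$, the choice $R^6=a^4/t$ satisfies $R\ge a$ and gives Eq. (16). If $t>a^{-2}$, Eq. (16) is trivial.

## V. Conclusions and discussion

A dense periodic array of point impurities turns a disordered Landau level into a smaller one, with all energies multiplied by $\sqrt{\beta(1-\alpha)}$. The averaged conductivities agree at all sizes down to exponentially small temperatures and relaxation rates, for instance $T=\eta=e^{-G_1^2/30}$ in Eq. (7). The zero-temperature Hall conductances agree sample by sample up to exponentially large sizes. In this regime we have derived the main numerical finding of Ref. [5] and identified its scale factor.

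Random impurities behave differently. As $\alpha\to1$, almost all the weight of the band lies where its density is within logarithmic factors of that of a full Landau level. The disorder is then hardly weakened. The dimension and Chern number of the band do not determine its response to disorder, even at fixed magnetic field and impurity density.

Three limitations remain. We have not evaluated the constants in Eqs. (6)–(9), so only the bound on the width is explicit at the simulated densities. We have not proved that the localization-length exponents coincide at fixed $\alpha$, which requires $T,\eta\to0$ at infinite size. For random impurities our result concerns the density of states, and leaves the critical behavior open.

## Appendix A: Moments of projected noise

Let $u$ be obtained by applying a reality-preserving Fourier multiplier $m(\mathbf q)$ to white noise whose local variance is at most $2\pi b_{\max}$. We show that $Y=\Pi[u]$ satisfies

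$$\|Y\|_4^4\le3B^2,\qquad B=\frac{2\pi b_{\max}}A\sum_{\mathbf q}|m(\mathbf q)|^2e^{-q^2/2}.$$

For states $\chi$ and $\phi$, Parseval's identity bounds the mean square of $\chi^\dagger Y\phi$ by

$$\frac{2\pi b_{\max}}A\sum_{\mathbf q}|m(\mathbf q)|^2\left|\chi^\dagger\,\Pi[e^{i\mathbf q\cdot\mathbf r}]\,\phi\right|^2.$$

Summing $\chi$ over an orthonormal basis and using Eq. (2) gives $\langle Y^2\rangle\le B$.

Write $Y=\sum_m\xi_mY_m$, with independent standard Gaussians $\xi_m$ and Hermitian $Y_m$. Wick's theorem and $|\mathrm{tr}\,Y_mY_nY_mY_n|\le\mathrm{tr}\,Y_m^2Y_n^2$ give

$$\langle\mathrm{tr}\,Y^4\rangle\le3\,\mathrm{tr}\langle Y^2\rangle^2\le3B^2.$$

A twist derivative multiplies $m(\mathbf q)$ by a factor of modulus at most $q$.

## Appendix B: Bound on the local density of states

We adapt the usual Wegner argument; see Ref. [17] for an ordinary Landau level. Set $\ell_B=1$, and let $D$ be the disc of radius $1/2$ around $\mathbf r$. The mean-value inequality for holomorphic functions gives

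$$|\psi(\mathbf r)|^2\le K\int_D|\psi|^2$$

for all LLL states. In particular $\rho\le K$.

Let $Q$ be the projection of the indicator function $1_D$ onto the band. By the same inequality there is a vector $\phi$, with $\|\phi\|^2\le K$, such that $\psi(\mathbf r)=\phi^\dagger Q^{1/2}\psi$ for all states of the band.

The average $\xi$ of $V$ over $D$ is Gaussian with variance $8$ and is independent of $V-\xi1_D$. Thus $H=H'+\xi Q$, with $H'$ independent of $\xi$. The spectral averaging theorem [18] states that, for Hermitian $H'$ and $Q\ge0$,

$$\int d\xi\;Q^{1/2}\,1_I(H'+\xi Q)\,Q^{1/2}\le|I|.$$

Taking the expectation value in $\phi$ and bounding the Gaussian density by its maximum proves Eq. (17).

## Appendix C: Hall conductance at zero temperature

Put $\Delta=\varepsilon^{1/5}$. We exclude two events. The first is that $H^0$ has a level within $2\Delta$ of $E$. By Eq. (17), applied to the reference model, its probability is at most $KN\Delta$. The second is that $\|H/f-H^0\|>\Delta$. By Eq. (8), its probability is at most $KN\varepsilon^4/\Delta^4$.

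Outside these events, neither $H/f$ nor $H^0$ has a level within $\Delta$ of $E$. We may then replace the Fermi step by a smooth step $F$ that varies only in this window. Its transform obeys $\int|t|^n|\kappa(t)|\,dt\le K\Delta^{-1-n}$ for $n=0,1$. The Hall conductance is

$$\sigma_{xy}=\mathrm{tr}\big[F(H/f)\,(\Omega-i[D_x,D_y])\big],$$

$$D_j=\int dt\,\kappa(t)\int_0^1ds\;e^{istH/f}\,\frac{v_j}f\,e^{i(1-s)tH/f},$$

and likewise for the reference model. Equations (8) and (14), with Duhamel's formula, give

$$\|D_j\|_4,\|D_j^0\|_4\le\frac K\Delta,\qquad\|D_j-D_j^0\|_2\le\frac{K\varepsilon}{\Delta^2},\qquad\|F(H/f)-F(H^0)\|_4\le\frac{K\varepsilon}\Delta.$$

By Hölder's inequality and $\|\Omega-1\|\le K\varepsilon$, the two smoothed expressions differ by at most $K\varepsilon/\Delta^3$ in mean absolute value. They differ by more than $\Delta$ with probability at most $K\varepsilon/\Delta^4=K\Delta$. Adding the three probabilities proves Eq. (9).

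## Appendix D: The random ensembles

For independent positions, (a) and (b) are immediate.

With rejection, each impurity excludes an area at most $\pi/4$. Since $A=2\pi N_\phi$, the area $A_m$ available to the $m$th impurity is at least $7A/8$. The joint density on allowed configurations is $\prod_mA_m^{-1}$.

Moving one impurity changes each $A_m$ by at most $\pi/4$. It therefore changes the product by a factor at most $(1+2\pi/7A)^{N_\delta}\le e^{1/7}$. The region allowed to that impurity by all the others has area at least $7A/8$. Its conditional density is thus at most $8e^{1/7}/7A<2/A$, which is (a).

As long as a disc of radius $a$ is empty, the concentric disc of radius $a-\tfrac12$ is entirely available. For $\alpha\ge1/2$ and $a\ge1$, the probability that it stays empty is at most

$$\left[1-\pi(a-\tfrac12)^2/A\right]^{N_\delta}\le e^{-a^2/16},$$

which is (b).
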